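\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GLM}{GL_{mo}}
\DeclareMathOperator{\GLN}{GL_{nc}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\free}{F}
\DeclareMathOperator{\cent}{Z}
\DeclareMathOperator{\im}{im}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
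\newcommand{\csum}{\mathop{\overline{\bigoplus}}\nolimits}

\begin{document}

\title[Optimal widths for purely infinite rings]{Optimal widths for unit groups of purely infinite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the unit group of a purely infinite, regular, right self-injective ring. We prove that $G$ is the product of any four conjugacy classes of normal generators, that every word which is not a proper power is surjective on $G$, and that every non-trivial word has width at most two in $G$. These bounds are optimal. They replace the bound $128$ in two theorems of Schneider, and they are the ring-theoretic counterparts of theorems of Bertram and of Lyndon and Mycielski on infinite symmetric groups. We also show that every element of $G$ is a product of two bilateral shifts, which answers a question of de Seguins Pazzis about vector spaces.
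\end{abstract}

\subjclass[2020]{16D50, 16E50, 20E45, 20F70}
\keywords{Regular ring, self-injectivity, unit group, bounded normal generation, word map, width.}

\maketitle
\tableofcontents

\section{Introduction}

Purely infinite, regular, right self-injective rings include the endomorphism rings of infinite-dimensional vector spaces, but also rings of Types II and III, in which there are no bases to work with. The unit group $\GL(R)$ of such a ring is perfect by work of Menal and Moncasi~\cite{MM}. Recently, Schneider~\cite{Sch} established several quantitative strengthenings of this fact. The present paper finds the best possible constants in his results on conjugacy classes and on words.

We write $\Cl(g)$ for the conjugacy class of $g$ in $\GL(R)$. Let $\GLM(R)$ be the set of units $g$ for which some idempotent $e$ with $eR_R\cong R_R$ is orthogonal to $geg^{-1}$. According to~\cite[Theorem~A]{Sch}, if $g\in\GLM(R)$, then $\GL(R)=(\Cl(g)\cup\Cl(g^{-1}))^{128}$. We consider instead the set
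\[
 \GLN(R):=\{g\in\GL(R)\mid g+M\notin\cent(R/M)\text{ for every maximal ideal }M\},
\]
where $\cent$ denotes the center and ideals are two-sided. It properly contains $\GLM(R)$ (Remark~\ref{rem:nc}), and no unit outside it can generate $\GL(R)$ as a normal subgroup.

\begin{mainthm}[Theorem~\ref{thm:four}]\label{thm:A}
Let $R$ be a non-zero, purely infinite, regular, right self-injective ring, and let $C_1,\dots,C_4\subseteq\GLN(R)$ be conjugacy classes of $\GL(R)$. Then
\[
 \GLN(R)\subseteq C_1C_2C_3,\qquad \GL(R)=C_1C_2C_3C_4 .
\]
In particular, $\GL(R)=\Cl(g)^4$ for every $g$ whose normal closure is $\GL(R)$.
\end{mainthm}

For no such ring can a factor be omitted from either formula. Moreover, the exponent $4$ is optimal, already for involutions in $\GLM(R)$, as soon as $R$ has a central unit $\lambda$ with $\lambda^4\neq1$ (Proposition~\ref{prop:sharp}). The bound $64$ on the involution width from~\cite[Corollary~13.5]{Sch} drops to $4$ as well.

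The model for Theorem~\ref{thm:A} is Bertram's theorem that every permutation of a countable set is a product of four conjugates of any given permutation of infinite support~\cite{Bertram} (see also~\cite{DG}). For vector spaces over division rings, the normal subgroups were described by Rosenberg~\cite{Rosenberg}, and Tolstykh~\cite{Tolstykh} obtained the exponent $28$ for one class of involutions. The closest earlier result is due to de Seguins Pazzis~\cite{dSP}: over a field, every automorphism of an infinite-dimensional space is a product of four automorphisms annihilated by prescribed split quadratic polynomials with non-zero constant terms, and three factors suffice in the absence of a dominant eigenvalue. Applied to companion matrices, Theorem~\ref{thm:A} removes the hypothesis that the polynomials split, which is a problem posed in~\cite[Section~1.2]{dSP}.

Our second result concerns the set $w(G)$ of values of a word $w\in\free(\N)$ in a group $G$. By~\cite[Theorem~B]{Sch}, one has $\GL(R)=w(\GL(R))^{128}$ whenever $w\ne1$. We call $w$ a \emph{proper power} if $w=v^k$ for some word $v$ and some $k\geq2$; this includes $w=1$. A theorem of Lyndon and Mycielski, whose proof is completed in~\cite{DM}, asserts that every other word is surjective on every infinite symmetric group. The same turns out to be true here.

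\begin{mainthm}[Theorem~\ref{thm:words}]\label{thm:B}
Let $R$ be a purely infinite, regular, right self-injective ring. If $w\in\free(\N)$ is not a proper power, then
\[
 \GL(R)=w(\GL(R)).
\]
Furthermore, $\GL(R)=v(\GL(R))\,v'(\GL(R))$ for all $v,v'\in\free(\N)\setminus\{1\}$.
\end{mainthm}

For instance, every unit is a single commutator. Whether non-trivial proper powers are surjective depends on the ring: none of them is if $R$ is the endomorphism ring of an infinite-dimensional vector space (Example~\ref{ex:noroot}), and all of them are for a suitable other ring (Example~\ref{ex:root}). We do not classify the rings according to this behavior.

Both theorems involve one particular conjugacy class, that of the bilateral \emph{shifts} of full multiplicity (Definition~\ref{def:shift}).

\begin{mainthm}[Theorem~\ref{thm:shifts}]\label{thm:C}
In a non-zero, purely infinite, regular, right self-injective ring, every unit is a product of two shifts.
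\end{mainthm}

Factorizations into two shifts go back to Halmos and Kakutani~\cite{HK} for unitary operators, and they are known for permutations (see~\cite{Droste}). For vector spaces, shifts are elementary automorphisms in the sense of~\cite{dSP}, so Theorem~\ref{thm:C} answers the question raised in~\cite[Section~1.3]{dSP} of whether two elementary factors always suffice. It also allows one to take $m=2$ in the proof of~\cite[Theorem~14.6]{Sch}, which lowers the constant $6144$ in~\cite[Theorem~D]{Sch} to $192$. We make no claim that this last constant is optimal.

The proofs rest on a dichotomy. Locally on the center of $R$, a unit either splits into infinitely many blocks or admits towers of any prescribed height (Proposition~\ref{prop:dichotomy}). Word equations are solved by the Cohen--Lyndon theorem in the first case. In the second case, we perturb the regular representation of a free group and push the resulting errors to infinity in its Cayley tree.

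The paper is structured as follows. Section~\ref{sec:free} contains what we need about free groups, and Section~\ref{sec:summands} sets up the language of summands and shifts. Section~\ref{sec:ideals} studies simple quotients, in preparation for the dichotomy of Section~\ref{sec:towers}. Theorems~\ref{thm:C} and~\ref{thm:A} are proved in Section~\ref{sec:bng}, and Theorem~\ref{thm:B} in Section~\ref{sec:words}.

\section{Axes in free groups}\label{sec:free}

This section supplies one tool for each half of the dichotomy. Let $F$ be a free group of finite rank at least two, and suppose that $w\in F$ is not a proper power.

\begin{thm}[Cohen--Lyndon~\cite{CL}]\label{thm:CL}
The normal closure $N$ of $w$ has a transversal $T$ in $F$ such that $(t^{-1}wt)_{t\in T}$ is a free basis of $N$.
\end{thm}

The second tool is a ping-pong configuration for the action of $F$ on itself by left multiplication.

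\begin{lem}\label{lem:axes}
Assume that $w=a_n\cdots a_1$ is cyclically reduced, and put $w_j:=a_j\cdots a_1$ for $0\leq j<n$. There exist $P\subseteq F$ and a transversal $T$ for the orbits of $\langle w\rangle$ on $F$ such that
\begin{enumerate}
\item $F\setminus P\subseteq T\cup wT\cup w^2T\cup w^3T$,
\item $w_j^{-1}P\subseteq F\setminus P$ for $0<j<n$,
\item the sets $w^rw_j^{-1}P$ with $r\in\Z$ and $0<j<n$ are pairwise disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H:=\langle w\rangle$. Consider the Cayley tree, in which an edge labeled $a$ leads from $f$ to $af$, with its path metric $d$. For $f\in F$, the vertices $w_jw^rf$ $(0\le j<n,\ r\in\Z)$ are distinct and form a geodesic line $L(f)$. It depends only on $Hf$, and the points of $Hf$ lie on it at intervals of length $n$. We claim that
\begin{equation}\label{eq:overlap}
 Hf\neq Hf'\ \Longrightarrow\ L(f)\cap L(f')\text{ has diameter less than }n .
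\end{equation}
Suppose that the two lines share a path of length $n$. Read in the direction of either line, its label is a cyclic permutation of $w$. The two directions agree, because $w$ is not conjugate to $w^{-1}$. The $n$ cyclic permutations of $w$ are distinct, because $w$ is not a proper power. So the path starts at $w_jw^rf=w_jw^{r'}f'$ with the same $j$ on both sides, whence $Hf=Hf'$.

Let $c(f)$ be the vertex of $L(f)$ closest to $1$, and put
\[
 P:=\{f\in F\mid d(f,c(f))\geq2n\}.
\]
Each orbit of $H$ has at most four points outside $P$, and these are consecutive. Thus $T$ can be chosen to satisfy (1).

Let $f\in P$, $0<j<n$ and $p:=w_j^{-1}f$. Then $f\in L(p)\setminus Hp$. The geodesic from $f$ to $1$ follows $L(f)$ for at least $2n$ steps, and it follows $L(p)$ as far as $c(p)$. By~\eqref{eq:overlap}, we get $d(f,c(p))<n$. Hence $d(p,c(p))<2n$, which proves (2). We also see that the first $n$ edges of the geodesic from $c(p)$ to $1$ belong to $L(f)$.

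Now suppose that $w_{j'}^{-1}f'=w^rp$ with $f'\in P$, $0<j'<n$ and $r\in\Z$. As $c(w^rp)=c(p)$, the same $n$ edges belong to $L(f')$, so $Hf=Hf'$ by~\eqref{eq:overlap}. Both $f$ and $f'$ lie in $L(p)\cap L(f)$, which has diameter less than $n$, so $f=f'$. Therefore $w_jp=w_{j'}w^rp$, which forces $j=j'$ and $r=0$. This proves (3).
\end{proof}

\section{Summands and shifts}\label{sec:summands}

From now on, $R$ denotes a non-zero, purely infinite, regular, right self-injective ring, and $G:=\GL(R)$. We put $V:=R_R$ and identify $R$ with $\End(V)$. A \emph{summand} is a direct summand of $V$, that is, a principal right ideal. A summand is \emph{large} if it is isomorphic to $V$. The following standard facts will be used freely.

\begin{remark}[{\cite[Chapters~1, 9, 10]{Goodearl}}]\label{rem:facts}\
\begin{enumerate}
\item Finite sums and intersections of summands are summands, and so are kernels and images of homomorphisms between summands. A summand has a complement in any summand containing it.
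\item Every submodule $N\leq V$ is essential in a unique summand $\overline N$, which is the least summand containing $N$. Homomorphisms $N\to V$ extend uniquely to $\overline N$, and isomorphisms $N\to N'$ extend to isomorphisms $\overline N\to\overline{N'}$. The closures of independent submodules are independent.
\item A summand containing a copy of $V$ is large~\cite[Theorem~10.14]{Goodearl}.
\item $V\cong V^{\oplus n}$ for every $n\geq1$, and $V^{\oplus\aleph_0}$ is isomorphic to an essential submodule of $V$~\cite[Theorem~10.16]{Goodearl}.
\end{enumerate}
\end{remark}

We write $A=\csum_{i}A_i$ if the summands $A_i$ are independent and $A$ is the closure of their sum. By (2), such decompositions may be refined and regrouped, and a family of isomorphisms $A_i\to A_i'$ induces an isomorphism $\csum_iA_i\to\csum_iA_i'$. In particular, any two decompositions of $V$ into large summands with the same index set are matched by a unit. Since $\End(A)\cong R$ whenever $A\cong V$, all notions and results concerning $G$ apply to the automorphism group $\GL(A)$ of such a module.

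Let $\Omega$ be a countably infinite set. By (4), we may fix a decomposition $V=\csum_{\omega\in\Omega}V_\omega$ together with isomorphisms $V\to V_\omega$. Permuting these copies of $V$, we regard $\Sym(\Omega)$ as a subgroup of $G$. For $S\subseteq\Omega$, let $V_S:=\csum_{\omega\in S}V_\omega$ and
\[
 \Gamma(S):=\{u\in G\mid uV_S=V_S\text{ and }u\text{ fixes }V_{\Omega\setminus S}\text{ pointwise}\}.
\]
Then $\sigma\Gamma(S)\sigma^{-1}=\Gamma(\sigma S)$ for $\sigma\in\Sym(\Omega)$, and $\Gamma(S)$ commutes elementwise with $\Gamma(S')$ if $S\cap S'=\emptyset$.

\begin{definition}\label{def:shift}
A unit $s\in G$ is a \emph{shift} if $V=\csum_{n\in\Z}s^nA$ for some large summand $A$. For $n\geq2$, a unit $g$ is \emph{$n$-cyclic} if $V=X\oplus gX\oplus\dots\oplus g^{n-1}X$ for some large summand $X$.
\end{definition}

The shifts form a single conjugacy class: an isomorphism $h\colon A\to A'$ extends by $h(s^nv):=s'^{\,n}hv$ to a unit conjugating $s$ to $s'$. This class is closed under inversion, and it contains every permutation of $\Omega$ without finite cycles.

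\begin{lem}\label{lem:extension}
Let $s\in G$, and let $X$ be a summand with $sX=X$ and $X\cong V/X\cong V$. If $s$ induces shifts on $X$ and on $V/X$, then $s$ is a shift.
\end{lem}

\begin{proof}
Write $X=\csum_ns^nA_1$ and $V/X=\csum_ns^nA_2'$ as in the definition, and lift $A_2'$ isomorphically to a summand $A_2$ of $V$. The translates $s^n(A_1\oplus A_2)$ are independent, as one sees by first reducing a relation modulo $X$. The closure $Y$ of their sum contains $X$, and $Y/X$ is an essential direct summand of $V/X$. Hence $Y=V$.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $g\in G$ and $n\geq2$. If $A,gA,\dots,g^{2n-2}A$ are independent for some large summand $A$, then $g$ is $n$-cyclic.
\end{lem}

\begin{proof}
Put $k:=2n-2$ and $A_j:=g^jA$. After shrinking $A$, we may assume that $V=B\oplus A_0\oplus\dots\oplus A_k$ with $B$ large. Let $\pi_j$ be the projection onto $A_j$. Suppose that we replace $B$ by the graph $\{v+\varphi v\mid v\in B\}$ of a homomorphism $\varphi\colon B\to A_{j-1}$. This does not alter $\pi_i$ for $i\geq j$, and
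\[
 \pi_jg(v+\varphi v)=\pi_jgv+g\varphi v,\qquad \pi_ig(v+\varphi v)=\pi_igv\quad(i>j).
\]
Doing so for $j=k,k-1,\dots,n$ in turn, we arrange that $\pi_jgB=0$ for $j>n$ and that $\pi_ng$ maps $B$ isomorphically onto $A_n$.

Let $E_j:=B\oplus A_0\oplus\dots\oplus A_j$. Then $E_n=E_{n-1}\oplus gB$, and $g$ induces an isomorphism $E_j/E_{j-1}\to E_{j+1}/E_j$ for $n\leq j<k$. Consequently $V=E_{n-1}\oplus gB\oplus\dots\oplus g^{n-1}B$, and we may take $X:=A\oplus B$.
\end{proof}

\section{Maximal ideals}\label{sec:ideals}

The purpose of this section is to solve certain equations in a simple quotient of $R$ and to lift the solutions. Fix a maximal ideal $M$ of $R$, write $a\mapsto\bar a$ for the map $R\to\bar R:=R/M$, and let $K:=\cent(\bar R)$, which is a field.

To \emph{localize at $M$} means to replace $R$ by $eR$ for some central idempotent $e\notin M$, and to multiply all objects under consideration by $e$. The new ring satisfies our standing hypotheses, and the quotient $eR/eM=\bar R$ is unchanged. Identities and decompositions into large summands survive localization.

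\begin{remark}\label{rem:local}
Let $g,h\in G$ and $w\in\free(\N)$. Each of the statements
\begin{itemize}
\item[---] $g$ is a product of two shifts,
\item[---] $\Cl(g)\Cl(h)$ contains a shift,
\item[---] $g\in w(G)$
\end{itemize}
holds provided that, for every maximal ideal, it holds after localizing there. Indeed, the central idempotents involved then generate $R$ as an ideal, so finitely many of them do. These can be refined to a finite orthogonal partition of $1$, and each statement passes to direct factors and to finite direct products of rings.
\end{remark}

We need the following result from~\cite[proof of Theorem~2.2]{MM}, as stated in~\cite[Lemma~10.3]{Sch}: if $a_1R+\dots+a_nR=R$, then there are orthogonal central idempotents $e_1,\dots,e_n$ with sum $1$ such that $e_i=x_ia_iy_i$ for suitable $x_i,y_i\in R$.

\begin{lem}\label{lem:lift}\
\begin{enumerate}
\item If $a\in R\setminus M$, then, after localizing, $xay=1$ for some $x,y\in R$.
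\item If $c_1,\dots,c_n\in M$, then, after localizing, there are $x,y\in R$ with $xy=1$ and $xc_i=c_iy=0$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $1=m+\sum_iu_iav_i$ with $m\in M$, and apply the quoted result to $m$ and the $u_ia$. The idempotent belonging to $m$ lies in $M$, so one of the others does not.

(2) Choose idempotents $f,f'\in M$ with $\sum_ic_iR=fR$ and $\sum_iRc_i=Rf'$. By (1), we may assume that $x'(1-f)(1-f')y'=1$. Take $x:=x'(1-f)$ and $y:=(1-f')y'$.
\end{proof}

The next proof uses a familiar argument with idempotents; compare~\cite[Lemma~4.1]{TW}.

\begin{lem}\label{lem:center}
The map $\cent(R)\to K$ is surjective.
\end{lem}

\begin{proof}
Let $z\in R$ with $\bar z\in K$. By Zorn's lemma, choose $A\leq V$ maximal such that the map $A\oplus A\to V$, $(v,v')\mapsto v+zv'$, is injective. The closure of $A$ has the same property, so $A=fR$ for an idempotent $f$. By self-injectivity, there is $b\in R$ with $bf=0$ and $bzf=f$. As $\bar z$ is central, $f\in M$. Hence $A+zA=(1-q)R$ for an idempotent $q$ with $\bar q=1$. Put $z':=qzq$.

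Every summand $X\subseteq qV$ satisfies $z'X\subseteq X$. Otherwise, the kernel of the map $X\to qV/X$ induced by $z'$ has a complement $Y\neq0$ in $X$. If $v+y+z(v'+y')=0$ with $v,v'\in A$ and $y,y'\in Y$, then applying $q$ gives $y+z'y'=0$, so $y'=y=0$ and thus $v=v'=0$. So $A\oplus Y$ contradicts the maximality of $A$.

It follows that $z'$ commutes with all idempotents of $qRq$. After localizing, we have $xqy=1$ for some $x,y$. Then $qV$ is large, so $qRq\cong R\cong\M_2(R)$ is generated as a ring by its idempotents, and $z'$ is central in $qRq$. The element $\lambda:=xz'y$ satisfies $\bar\lambda=\bar z$ and
\[
 r\lambda=x(qyrxq)z'y=xz'(qyrxq)y=\lambda r\qquad(r\in R).
\]
Since the center of a localization is contained in that of the original ring, we are done.
\end{proof}

The main step of the following lemma is a version of Amitsur's lemma on locally linearly dependent operators~\cite{Amitsur}. We include its proof.

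\begin{lem}\label{lem:amitsur}
If $t_1,\dots,t_n\in\bar R$ are linearly independent over $K$, then there are $a,b\in\bar R$ with $bt_1a=1$ and $bt_ia=0$ for all $i>1$.
\end{lem}

\begin{proof}
Let $N$ be a simple left $\bar R$-module, viewed as a right vector space over its endomorphism division ring $\Delta$. As $V\cong V^{\oplus2}$, some element of $\bar R$ acts surjectively but not injectively on $N$, so $N$ is infinite-dimensional. We show by induction on $r\leq n$ that, for every finite-dimensional $N_0\leq N$, there is $v\in N$ such that $t_1v,\dots,t_rv$ are independent modulo $N_0$. The case $r=0$ is trivial.

Suppose that the assertion holds for $r-1$ but fails for $r$ and $N_0$. Choose $v_0$ with $t_1v_0,\dots,t_{r-1}v_0$ independent modulo $N_0$. Then there are unique $d_i\in\Delta$ such that the additive map
\[
 \tau\colon N\longrightarrow N,\qquad v\longmapsto t_rv-\sum\nolimits_{i<r}t_ivd_i
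\]
sends $v_0$ into $N_0$. Put $N_1:=N_0+\sum_{i<r}t_iv_0\Delta$, and call $v$ \emph{good} if $t_1v,\dots,t_{r-1}v$ are independent modulo $N_1$. If $v$ is good, then so is $v_0+v$, and there are congruences
\[
 t_rv\equiv\sum\nolimits_{i<r}t_ivd_i',\qquad t_r(v_0+v)\equiv\sum\nolimits_{i<r}t_i(v_0+v)d_i''\pmod{N_0}.
\]
Comparing them modulo $N_1$ gives $d_i'=d_i''$, and subtracting them then gives $d_i'=d_i$. Hence $\tau(v)\in N_0$. Given any $v'\in N$, the induction hypothesis for $N_1+\sum_{i<r}t_iv'\Delta$ provides $v$ such that both $v$ and $v+v'$ are good. Thus $\tau(N)\subseteq N_0$.

On the other hand, $\bar R$ is a simple bimodule over itself with endomorphism ring $K$. By the density theorem, there are finitely many $x_j,y_j\in\bar R$ with $\sum_jx_jt_iy_j=\delta_{ir}$ for all $i$. Then $v=\sum_jx_j\tau(y_jv)$ for every $v\in N$, so $N=\sum_jx_jN_0$ is finite-dimensional. This contradiction completes the induction.

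Now choose $v$ with $t_1v,\dots,t_nv$ independent. By the density theorem for $N$, some $b\in\bar R$ annihilates $t_2v,\dots,t_nv$ but not $t_1v$. Write $\sum_{i>1}\bar Rbt_i=\bar Rf$ with $f$ idempotent, and put $a:=1-f$. Then $bt_ia=0$ for $i>1$, while $av=v$ shows that $bt_1a\neq0$. By Lemma~\ref{lem:lift}(1), we have $xbt_1ay=1$ for some $x,y\in\bar R$, and we replace $(a,b)$ by $(ay,xb)$.
\end{proof}

\section{Towers and blocks}\label{sec:towers}

We now establish the dichotomy on which all three main theorems depend.

\begin{definition}
Let $g\in G$ and $m\geq2$. A \emph{tower of height $m$} for $g$ is a decomposition
\[
 V=A\oplus gA\oplus\dots\oplus g^{m-1}A\oplus B
\]
into large summands such that $g(g^{m-1}A\oplus B)=A\oplus B$. A \emph{block decomposition} for $g$ is a decomposition $V=\csum_{n\in\N}V_n$ into large summands with $gV_n=V_n$ for all $n$.
\end{definition}

\begin{prop}\label{prop:dichotomy}
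Let $g\in G$, let $m\geq2$, and let $M$ be a maximal ideal. After localizing at $M$, one of the following holds.
\begin{enumerate}
\item $g$ has a tower of height $m$.
\item $g$ has a block decomposition $(V_n)_{n\in\N}$. If $\bar g\notin K$, then moreover $g|_{V_n}$ is $2$-cyclic for every $n\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case 1: $\bar g$ is transcendental over $K$.} By Lemma~\ref{lem:amitsur}, there are $a,b\in R$ with $bg^ia-\delta_{i0}\in M$ for $|i|<m$. Applying Lemma~\ref{lem:lift}(2) to these elements and replacing $(a,b)$ by $(ay,xb)$, we obtain
\[
 bg^ia=\delta_{i0}\qquad(|i|<m).
\]
Choose $x_1,y_1,y_2\in R$ with $x_1y_1=1$, $x_1y_2=0$ and $y_2$ injective. The elements $p_j:=g^jay_1x_1bg^{-j}$ for $0\leq j<m$ are orthogonal idempotents with images $g^jA$, where $A:=ay_1V$ is large. Their common kernel $B$ contains $ay_2V$, so it is large too. Finally, $g$ maps $g^{m-1}A\oplus B=\bigcap_{j=0}^{m-2}\ker p_j$ onto $\bigcap_{j=1}^{m-1}\ker p_j=A\oplus B$.

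\emph{Case 2: $\bar g$ is algebraic over $K$, of degree $d\geq1$.} By Lemma~\ref{lem:center}, there is a monic $p\in\cent(R)[t]$ of degree $d$ with $p(g)\in M$. Lemma~\ref{lem:amitsur} provides $a,b\in R$ with $bg^ia-\delta_{i,d-1}\in M$ for $0\leq i<d$. Applying Lemma~\ref{lem:lift}(2) to these elements together with $p(g)a$ and $bp(g)$, we may assume that
\[
 p(g)a=0,\qquad bp(g)=0,\qquad bg^ia=\delta_{i,d-1}\quad(0\leq i<d).
\]
Define $\alpha\colon V^{\oplus d}\to V$, $(v_j)\mapsto\sum_{j<d}g^jav_j$, and $\beta\colon V\to V^{\oplus d}$, $v\mapsto(bg^iv)_{i<d}$. The matrix $\beta\alpha=(bg^{i+j}a)_{i,j<d}$ has ones on the antidiagonal and zeros above it, so it is invertible. Therefore $\alpha$ is injective and $V=\im\alpha\oplus\ker\beta$.

Write $V=\csum_{n\in\N}Y_n$ with $Y_n$ large, and put $U_n:=\bigoplus_{j<d}g^jaY_n$, so that $\im\alpha=\csum_nU_n$. As the coefficients of $p$ are central, $g$ maps $\ker\beta$ and each $U_n$ into itself. Let $V_0:=\ker\beta\oplus U_0$ and $V_n:=U_n$ for $n\geq1$. Then $g$, and hence $g^{-1}$, commutes with the projections onto the $V_n$, so we have a block decomposition. If $\bar g\notin K$, then $d\geq2$. In this case $g|_{U_n}$ is $2$-cyclic, by definition if $d=2$ and by Lemma~\ref{lem:cyclic} if $d\geq3$.
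\end{proof}

A unit with a tower can be compared with any permutation that has a tower of the same height.

\begin{lem}\label{lem:model}
Let $\sigma\in\Sym(\Omega)$ and $\emptyset\neq T\subseteq\Omega$ be such that $T,\sigma T,\dots,\sigma^{m-1}T$ are pairwise disjoint and do not cover $\Omega$. Put $S:=\Omega\setminus(T\cup\dots\cup\sigma^{m-2}T)$. Then every $g\in G$ with a tower of height $m$ is conjugate to an element of $\sigma\Gamma(S)$.
\end{lem}

\begin{proof}
Let $C:=\Omega\setminus(T\cup\dots\cup\sigma^{m-1}T)$. Choose isomorphisms $A\to V_T$ and $B\to V_C$, and extend them to $h\in G$ by $h(g^iv):=\sigma^ihv$ for $v\in A$ and $i<m$. Then $hgh^{-1}$ agrees with $\sigma$ on $V_{\Omega\setminus S}$, and it maps $V_S=h(g^{m-1}A\oplus B)$ onto $h(A\oplus B)=V_{T\cup C}=\sigma V_S$. Hence $\sigma^{-1}hgh^{-1}\in\Gamma(S)$.
\end{proof}

\section{Bounded normal generation}\label{sec:bng}

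We first write every unit as a product of two shifts, and then write a shift as a product of two elements from prescribed classes. This division of labor follows~\cite{HK}.

\begin{thm}\label{thm:shifts}
Every $g\in G$ is a product of two shifts.
\end{thm}

\begin{proof}
By Remark~\ref{rem:local} and Proposition~\ref{prop:dichotomy}, we may assume that $g$ has a block decomposition or a tower of height $2$. In the first case, index the blocks by $\Z$ and choose $s\in G$ with $sV_n=V_{n+1}$ for all $n$. Then $gs$ and $s^{-1}$ are shifts with product $g$.

In the second case, let $\Omega:=\Z\times\N$, let $\alpha(i,j):=(i+1,j)$, and put
\[
 S:=\{(i,j)\in\Omega\mid i>0\}\cup\{(0,0)\},\qquad S':=\{(i,j)\in\Omega\mid i<0\}.
\]
The sets $S$, $S'$ and $\Omega\setminus(S\cup S')$ are infinite. So there is $\beta\in\Sym(\Omega)$ such that $\beta S=S'$ and the sets $\beta^nS$ $(n\in\Z)$ partition $\Omega$. For $\sigma:=\alpha\beta$ and $T:=\Omega\setminus S$, we have $\sigma T=\alpha(\Omega\setminus S')=S\setminus\{(0,0)\}$. By Lemma~\ref{lem:model}, $g$ is conjugate to $\alpha\cdot\beta u$ for some $u\in\Gamma(S)$. Here $\alpha$ is a shift, and so is $\beta u$, because it maps $V_{\beta^nS}$ onto $V_{\beta^{n+1}S}$ for every $n\in\Z$.
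\end{proof}

The first step of the next proof is a block version of the observation that a product of two suitably arranged companion matrices is triangular, which is used for instance in~\cite[Section~2.1]{dSP}.

\begin{prop}\label{prop:two}
If $g_1,g_2\in\GLN(R)$, then $\Cl(g_1)\Cl(g_2)$ contains a shift.
\end{prop}

\begin{proof}
By Remark~\ref{rem:local}, we may assume that each $g_i$ satisfies one of the alternatives of Proposition~\ref{prop:dichotomy} with $m=5$. A unit with a tower of height $5$ is both $2$-cyclic and $3$-cyclic, by Lemma~\ref{lem:cyclic}. We may replace $g_1$ and $g_2$ by arbitrary conjugates, and we may interchange them.

\emph{Case 1: $g_2$ has a tower.} We claim that, after conjugating $g_1$, there is a decomposition $V=X\oplus Y\oplus B$ with $X$ and $Y$ large, $g_2X=Y$ and $g_1Y=X$, such that either $B=0$ or
\begin{equation}\label{eq:three}
 g_1X\subseteq X\oplus Y,\quad g_1B=B,\quad g_2Y\subseteq Y\oplus B,\quad g_2B\subseteq X\oplus Y .
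\end{equation}
If $g_1$ also has a tower, then both units are $2$-cyclic and we take $B=0$. Otherwise, write $V=X\oplus Y\oplus B_0$ with $X$ large, $Y=g_2X$ and $B_0=g_2^2X$. Let $\pi$ be the projection onto $B_0$, and put
\[
 B:=\{v-g_2^{-1}\pi g_2v\mid v\in B_0\}.
\]
Then $Y\oplus B=Y\oplus B_0$ and $\pi g_2B=0$, which gives the conditions on $g_2$. Now conjugate $g_1$ so that one of its $2$-cyclic blocks becomes $Y\oplus X$, with $g_1Y=X$, and the closure of the sum of the other blocks becomes $B$. This proves the claim.

For $x\in\GL(X)$, let $\hat x:=x\oplus1_{Y\oplus B}$ and
\[
 s:=g_1\,\hat xg_2\hat x^{-1}\in\Cl(g_1)\Cl(g_2).
\]
Then $sX=X$ and $s|_X=\alpha x^{-1}$, where $\alpha:=g_1g_2|_X$. Identify $V/X$ with $Y\oplus B$ and $V/Y$ with $X\oplus B$. The units $g_2$ and $g_1$ induce isomorphisms $\tilde g_2\colon V/X\to V/Y$ and $\tilde g_1\colon V/Y\to V/X$, and $s$ induces $\tilde s=\tilde g_1(x\oplus1_B)\tilde g_2$ on $V/X$.

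If $B=0$, put $r:=\tilde s\in\GL(Y)$. If~\eqref{eq:three} holds, then $\tilde g_2$ maps $Y$ onto $B$ and $B$ onto $X$, while $\tilde g_1$ maps $X$ onto $Y$ and $B$ onto $B$. Thus $\tilde s$ interchanges $Y$ and $B$, and we put $r:=\tilde s^2|_Y$. In both situations, $\tilde s$ is a shift as soon as $r$ is one, and $r=\gamma x\delta$ for isomorphisms $\delta\colon Y\to X$ and $\gamma\colon X\to Y$ that do not depend on $x$.

By Theorem~\ref{thm:shifts}, $\alpha\delta\gamma=s_1s_2$ for shifts $s_1,s_2\in\GL(X)$. Choose $x:=s_1^{-1}\alpha$. Then $s|_X=s_1$ and $r=\gamma s_2\gamma^{-1}$, so $s$ is a shift by Lemma~\ref{lem:extension}.

\emph{Case 2: both units have block decompositions as in Proposition~\ref{prop:dichotomy}(2).} Collecting the blocks of even and of odd index, write $g_i=g_i'\oplus g_i''$. All blocks of $g_i''$ are $2$-cyclic, and so are all blocks of $g_i'$ except possibly the first. Regard these four maps as units of $R$. A direct sum of two shifts is a shift, so it suffices to find shifts in $\Cl(g_1')\Cl(g_2'')$ and in $\Cl(g_1'')\Cl(g_2')$. By symmetry, we need only treat the former.

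Write $V=\csum_{n\in\N}W_n$ with $W_n$ large. There are $h_1\in\Cl(g_1')$ and $h_2\in\Cl(g_2'')$ such that
\begin{itemize}
\item[---] $h_1$ has the blocks $W_0$, $W_1\oplus W_2$, $W_3\oplus W_4,\dots$, and $h_1W_n=W_{n+1}$ for odd $n$,
\item[---] $h_2$ has the blocks $W_0\oplus W_1$, $W_2\oplus W_3,\dots$, and $h_2W_n=W_{n+1}$ for even $n$.
\end{itemize}
Put $E_n:=W_0\oplus\dots\oplus W_n$ and $E_{-1}:=0$. Let $h:=h_1$ if $n$ is odd and $h:=h_2$ if $n$ is even. Then $h$ preserves $E_{n-1}$, and
\[
 W_n\oplus W_{n+1}=W_n\oplus hW_n=h^{-1}W_n\oplus W_n .
\]
Hence both $h$ and $h^{-1}$ induce isomorphisms $E_n/E_{n-1}\to E_{n+1}/E_n$. By induction, any alternating product $\cdots h_2^{\pm1}h_1^{\pm1}h_2^{\pm1}$ of length $n$ maps $W_0$ onto a complement of $E_{n-1}$ in $E_n$.

Let $s:=h_1h_2$. Since $h_1W_0=W_0$, we conclude that $s^nW_0$ is a complement of $E_{2n-1}$ in $E_{2n}$ for $n\geq0$, and that $s^{-n}W_0$ is a complement of $E_{2n-2}$ in $E_{2n-1}$ for $n\geq1$. Therefore $\bigoplus_{n\in\Z}s^nW_0=\bigcup_nE_n$ is essential in $V$, and $s$ is a shift.
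\end{proof}

\begin{remark}\label{rem:nc}
If $g\in G$ and $A\cap gA=0$ for some large summand $A$, then $g\in\GLN(R)$. Indeed, there are $a,b\in R$ with $ba=0$ and $bga=1$, which prevents $g$ from being central in any non-zero quotient. So $\GLN(R)$ contains $\GLM(R)$ and all $n$-cyclic units.

The companion matrix $g\in\M_2(R)\cong R$ of $t^2-t-1$ lies in $\GLN(R)\setminus\GLM(R)$: if an idempotent $e$ is orthogonal to $geg^{-1}$, then $e=e(g-g^{-1})e=0$.
\end{remark}

\begin{thm}\label{thm:four}
If $C_1,\dots,C_4\subseteq\GLN(R)$ are conjugacy classes of $G$, then
\[
 \GLN(R)\subseteq C_1C_2C_3,\qquad G=C_1C_2C_3C_4 .
\]
For $g\in G$, the following are equivalent.
\begin{enumerate}
\item The normal closure of $g$ is $G$.
\item $g\in\GLN(R)$.
\item $G=\Cl(g)^4$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:two}, both $C_1C_2$ and $C_3C_4$ contain all shifts, so their product is $G$ by Theorem~\ref{thm:shifts}. If $h\in\GLN(R)$, then $\Cl(h)C_3^{-1}$ contains a shift as well, and thus meets $C_1C_2$. Hence $h\in C_1C_2C_3$.

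It remains to prove (1)$\Rightarrow$(2). For each maximal ideal $M$, the units that are central modulo $M$ form a normal subgroup of $G$. This subgroup is proper, because $\GLN(R)\neq\emptyset$ by Remark~\ref{rem:nc}.
\end{proof}

Let $J$ denote the conjugacy class of the involution $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in\M_2(R)\cong R$. Then $J\subseteq\GLM(R)$, and we obtain the following.

\begin{cor}
$G=J^4$. In particular, every unit is a product of four involutions.
\end{cor}

We conclude the section by showing that the numbers of factors cannot be reduced. The argument for (2) is the classical one from~\cite{HK}.

\begin{prop}\label{prop:sharp}\
\begin{enumerate}
\item There is $h\in\GLN(R)$ with $h\notin J^2$ and $1\notin J^2\Cl(h)$.
\item A central unit $\lambda$ with $\lambda^4\neq1$ is not a product of three or fewer involutions. In particular, $G\neq J^3$ if such a unit exists.
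\end{enumerate}
\end{prop}

\begin{proof}
A product of two elements of square $1$ is conjugate to its inverse.

(1) Let $h\in\M_3(R)\cong R$ be the companion matrix of $t^3-t-1$, so $h\in\GLN(R)$. If $h$ were conjugate to $h^{-1}$, then $1=h^2+h^3=h^2+h+1$, and so $h=-1$ would be central. Hence neither $h$ nor $h^{-1}$ lies in $J^2$.

(2) If $\lambda=abc$ with $a^2=b^2=c^2=1$, then $\lambda c=ab$ is conjugate to $\lambda^{-1}c$. Squaring gives $\lambda^2=\lambda^{-2}$.
\end{proof}

\section{Word images}\label{sec:words}

This final section proves Theorem~\ref{thm:B} and discusses proper powers. In the next two lemmas, $F$ is a free group of finite rank at least two, and $w\in F$ is not a proper power. Recall that $w(G)$ is invariant under conjugation, and that it does not change if $w$ is replaced by its image under an automorphism of $F$.

\begin{lem}\label{lem:wordblock}
If $g\in G$ has a block decomposition, then $g\in w(G)$.
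\end{lem}

\begin{proof}
Take $N$ and $T$ as in Theorem~\ref{thm:CL}. The group $F/N$ has infinite abelianization, so $T$ is countably infinite, and we may index the blocks of $g$ as $(V_t)_{t\in T}$. Choose isomorphisms $\iota_t\colon V\to V_t$, and define a homomorphism $\theta\colon N\to G$ by
\[
 \theta(t^{-1}wt):=\iota_t^{-1}g\iota_t\qquad(t\in T).
\]
Let $F$ act on $\bigoplus_tV_t$ by the induced representation: if $ft=t'\nu$ with $t,t'\in T$ and $\nu\in N$, then $f$ acts on $V_t$ as $\iota_{t'}\theta(\nu)\iota_t^{-1}$. This action extends to a homomorphism $\rho\colon F\to G$. Since $wt=t(t^{-1}wt)$, the unit $\rho(w)$ agrees with $g$ on every $V_t$. Hence $\rho(w)=g$.
\end{proof}

\begin{lem}\label{lem:wordtower}
If $g\in G$ has a tower of height $9$, then $g\in w(G)$.
\end{lem}

\begin{proof}
We may assume that $w=a_n\cdots a_1$ is cyclically reduced and that $a_1=x$ is a member of the chosen basis of $F$. Take $\Omega:=F$, and regard $F$ as a subgroup of $\Sym(\Omega)\leq G$ via left multiplication. Let $w_j$, $P$ and $T$ be as in Lemma~\ref{lem:axes}, and put
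\[
 S:=F\setminus(T\cup wT\cup\dots\cup w^7T)\subseteq P .
\]
By Lemma~\ref{lem:model}, it suffices to show that $wu\in w(G)$ for every $u\in\Gamma(S)$.

For $z\in G$, let $\rho_z\colon F\to G$ be the homomorphism that sends $x$ to $xz$ and fixes the other basis elements. Let $I$ be the set of all $j$ with $0<j<n$ such that $a_{j+1}=x$ or $a_j=x^{-1}$. These two possibilities exclude each other, and we put $\eps_j:=1$ in the first case and $\eps_j:=-1$ in the second. Since $a_1=x$ and $a_n\neq x^{-1}$, moving all letters to the left gives
\begin{equation}\label{eq:perturb}
 \rho_z(w)=w\Bigl(\prod\nolimits_{j\in I}w_j^{-1}z^{\eps_j}w_j\Bigr)z ,
\end{equation}
where the product is taken in decreasing order of $j$. We shall choose $z$ so that the error term in parentheses is cancelled up to conjugation.

Put $f_j:=w^4w_j^{-1}$ for $j\in I$. By Lemma~\ref{lem:axes}, the sets $f_jP$ are pairwise disjoint, and
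\[
 f_jP\subseteq w^4T\cup\dots\cup w^7T\subseteq P\setminus S .
\]
Consequently, the subsets $f_{j_1}\cdots f_{j_r}S$ of $P$, for $r\geq0$ and $(j_1,\dots,j_r)\in I^r$, are pairwise disjoint. For $f=f_{j_1}\cdots f_{j_r}$, let $z$ act on $V_{fS}$ as $fu^{\eta}f^{-1}$, where $\eta:=(-\eps_{j_1})\cdots(-\eps_{j_r})$. Let $z$ act trivially on all remaining $V_\omega$. This defines an element $z\in\Gamma(P)$ with
\begin{equation}\label{eq:recursion}
 z=u\prod\nolimits_{j\in I}f_jz^{-\eps_j}f_j^{-1},
\end{equation}
where the factors commute, since they belong to $\Gamma(S)$ and to the groups $\Gamma(f_jP)$.

Now let $Y:=\bigcup_{j\in I}w_j^{-1}P$, and put
\[
 d_0:=\prod\nolimits_{j\in I}w_j^{-1}z^{\eps_j}w_j\in\Gamma(Y),\qquad d_r:=w^rd_0w^{-r}\in\Gamma(w^rY).
\]
Equation~\eqref{eq:recursion} says that $z=ud_4^{-1}$, so $\rho_z(w)=wd_0ud_4^{-1}$ by~\eqref{eq:perturb}. By Lemma~\ref{lem:axes}, the sets $Y,wY,\dots,w^4Y$ are pairwise disjoint and contained in $F\setminus S$. Thus $u,d_0,\dots,d_4$ commute with each other. For $k:=d_1d_2d_3d_4$, we obtain
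\[
 k(wu)k^{-1}=w\,d_0d_1d_2d_3\,u\,k^{-1}=wd_0ud_4^{-1}=\rho_z(w).
\]
Hence $wu\in w(G)$.
\end{proof}

\begin{thm}\label{thm:words}
If $w\in\free(\N)$ is not a proper power, then $G=w(G)$. Furthermore, $G=v(G)v'(G)$ for all $v,v'\in\free(\N)\setminus\{1\}$.
\end{thm}

\begin{proof}
The word $w$ lies in a free factor of finite rank at least two. So the first assertion follows from Remark~\ref{rem:local}, Proposition~\ref{prop:dichotomy} with $m=9$, and Lemmas~\ref{lem:wordblock} and~\ref{lem:wordtower}.

In the left regular action of $\free(\N)$, every non-trivial element acts without finite cycles. Therefore $v(G)$ and $v'(G)$ contain all shifts, and the second assertion follows from Theorem~\ref{thm:shifts}.
\end{proof}

The first of our two examples shows that neither assertion of Theorem~\ref{thm:words} can be improved in general.

\begin{exmpl}\label{ex:noroot}
Let $R=\End(U)$ for an infinite-dimensional right vector space $U$ over a division ring $D$. Write $U=U_0\oplus U_1$, where $U_0$ has a basis $(e_n)_{n\in\Z}$, and define $g\in G$ by $ge_n:=e_{n+1}$ and $g|_{U_1}:=1$. Then $N:=(g-1)U$ is a free module of rank one over $D[t,t^{-1}]$, with $t$ acting as $g$. If $r^k=g$, then $r$ commutes with $g$ and induces an automorphism of this module, which is given by a unit $dt^\ell$. Hence $d^kt^{\ell k}=t$, which is impossible for $k\geq2$. So, for this ring, $w(G)=G$ if and only if $w$ is not a proper power.
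\end{exmpl}

The second example shows that the converse just observed does not extend to all rings.

\begin{exmpl}\label{ex:root}
Let $K$ be a field, and let $\Lambda$ be the algebraic tensor product over $K$ of a family containing uncountably many copies of $\M_k(K)$ for each $k\geq2$. As a directed union of matrix algebras, $\Lambda$ is regular and carries a faithful normalized rank function. Let $E$ be the injective envelope of $P:=\Lambda_\Lambda^{\oplus\aleph_0}$. Since $E$ is non-singular, its endomorphisms are determined on essential submodules, and $R:=\End(E)$ is regular and right self-injective~\cite[Corollary~1.23]{Goodearl}. It is purely infinite because $E\cong E\oplus E$. We claim that every $g\in\GL(R)$ has a $k$-th root for each $k\geq2$.

Take a maximal independent family of non-zero cyclic submodules $x_i\Lambda$ of the essential submodule $P\cap g^{-1}P$ of $E$. Its sum is essential in $E$. The family is countable, because the members contained in $\Lambda^{\oplus m}$ have positive ranks whose finite sums are at most $m$. Hence the coordinates of all $x_i$ and $gx_i$ involve only countably many tensor factors. Choose a factor $\M_k(K)$ not among them. Its action on $P$ by left multiplication extends to a unital embedding $\M_k(K)\to R$, and
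\[
 g(ax_i)=g(x_ia)=g(x_i)a=a\,g(x_i)\qquad(a\in\M_k(K)).
\]
So $g$ commutes with the matrix units $e_{pq}$ of this factor, and $r:=ge_{1k}+\sum_{p<k}e_{p+1,p}$ satisfies $r^k=g$.

Every non-trivial word is a positive power of a word that is not a proper power. By Theorem~\ref{thm:words}, it follows that $w(\GL(R))=\GL(R)$ for every $w\neq1$.
\end{exmpl}

\end{document}
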